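\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Qu}[Th]{Questions}
\newcommand{\ptp}{\widehat{\otimes}_\pi}
\newcommand{\pti}{\widehat{\otimes}_\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[The Dunford-Pettis property and finite cotype]
{The Dunford-Pettis property on tensor products of spaces of finite cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $F$ be infinite dimensional Banach spaces of finite cotype. We prove that $E\pti F$ can have the Dunford-Pettis property (DPP) only if both factors, or both of their duals, are Schur spaces, and that $(E\pti F)^{**}$ never has the DPP. In particular, when one factor contains $\ell_1$, the product has the DPP exactly when both factors are Schur spaces. Gonz\'alez and Guti\'errez had proved this for ${\mathscr L}_1$-spaces. The assumption on $\ell_1$ cannot be removed: we construct spaces $G_p$, $2\le p<\infty$, with a basis, cotype $2$ and a Schur dual, such that $G_p\pti G_p$ has the DPP if and only if $p=2$. Parallel results hold for projective tensor products and for spaces of operators.
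\end{abstract}

\maketitle

The {\it Dunford-Pettis property\/} (DPP) of a Banach space $E$ is the requirement that $\phi_n(x_n)\to0$ whenever $(x_n)\subset E$ and $(\phi_n)\subset E^*$ tend weakly to zero. The same conclusion then holds if $(\phi_n)$ is merely weak Cauchy. Two classes of spaces have the DPP for a trivial reason: the {\it Schur spaces}, in which weakly null sequences are norm null, and the spaces with a Schur dual. The second class consists exactly of the spaces with the DPP that contain no copy of $\ell_1$, whereas every infinite dimensional Schur space contains $\ell_1$. The DPP descends from $E^*$ to $E$. All this may be found in \cite{DiDP}.

Talagrand \cite{T} showed that neither the injective product $E\pti F$ nor the projective product $E\ptp F$ preserves the DPP. In the positive direction, $E\pti F$ is a Schur space when $E$ and $F$ are (Lust \cite{L}), and the space of operators ${\mathcal L}(E,F)$ is a Schur space when $E^*$ and $F$ are (Ryan \cite{Ry}). Miranda \cite{M} has recently found a Schur space whose projective square is not Schur.

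Building on work of Bombal and Villanueva \cite{BV}, Gonz\'alez and Guti\'errez \cite{GG} proved that the injective product of two infinite dimensional ${\mathscr L}_1$-spaces has the DPP only when both are Schur spaces. For two infinite dimensional ${\mathscr L}_\infty$-spaces, they showed that the DPP of the projective product forces both factors, or both duals, to be Schur spaces. They also proved that $(c_0\ptp c_0)^{**}$ fails the DPP. Their criteria require that all operators between two given spaces be completely continuous, or that a suitably placed copy of $\ell_1$ or $c_0$ be present. Later papers found complemented copies of $\ell_2$ or $\ell_p$ in such products \cite{CPV,CG} and treated JB$^*$-triples \cite{BP}.

We show that the only feature of ${\mathscr L}_1$-spaces needed for a dichotomy of this kind is their finite cotype. Let $E$ and $F$ be infinite dimensional. Our results are the following.

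(a) Suppose that $E$ and $F$ have finite cotype. If $E\pti F$ has the DPP, then $E$ and $F$ are Schur spaces, or $E^*$ and $F^*$ are. If $(E\pti F)^*$ has the DPP, the second alternative holds. The space $(E\pti F)^{**}$ never has the DPP.

(b) If, moreover, one of the factors contains $\ell_1$, then $E\pti F$ has the DPP if and only if $E$ and $F$ are Schur spaces.

(c) The conclusions of (a) hold for $E\ptp F$ when $E^*$ and $F^*$ have finite cotype and one of $E$, $F$ has the approximation property.

(d) For $2\le p<\infty$ there is a space $G_p$ of cotype $2$, with a basis and a Schur dual, such that $G_p\pti G_p$ has the DPP if and only if $p=2$.

By (d), statement (b) is false without the hypothesis on $\ell_1$, and the necessary condition in (a) is not sufficient. So (a) and (b) contain all that the Schur property of the factors and of their duals can tell about the DPP of $E\pti F$.

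Statements (a)--(c) rest on an estimate for Walsh transforms from the recent solution of the cotype--cotype conjecture \cite{O}. The construction for (d) is independent of that estimate.

\medskip

We write $B_X$ for the closed unit ball of $X$, and AP for the approximation property. Scalars are real or complex, except that $G_p$ is built over the reals. Unless another law is specified, $\Ex$ is the average over independent variables, each uniform on a finite set, and $\eps=(\eps_i)$ is a family of signs. A space has {\it cotype\/} $q$ if $(\sum\|x_i\|^q)^{1/q}\le C\,\Ex\|\sum\eps_ix_i\|$ for some $C$ and all finite families $(x_i)$. It has {\it finite cotype\/} if this holds for some $q<\infty$. By local reflexivity, cotype passes to the bidual. For tensor products we refer to \cite{RyB}.

For a bounded bilinear map $\Theta:X\times Y\to Z$ and $k\ge0$, put
$$
w_k(\Theta)=\sup\big\|\Ex_{\xi,\zeta\in{\mathbb F}_2^k}(-1)^{\xi\cdot\zeta}\,\Theta(x_\xi,y_\zeta)\big\|,
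$$
the supremum being over all families $(x_\xi)\subset B_X$ and $(y_\zeta)\subset B_Y$. We call $\Theta$ {\it Walsh-null\/} if $w_k(\Theta)\to0$. Orthogonality of the Walsh matrix gives
\begin{equation}\label{rankone}
w_k(\phi\otimes\psi)\le2^{-k/2}\|\phi\|\,\|\psi\|\qquad(\phi\in X^*,\ \psi\in Y^*).
\end{equation}
Hence the canonical map $X\times Y\to X\pti Y$ is always Walsh-null.

We begin with the estimate from \cite{O}, for which we claim no novelty. It is proved there for finite rank operators and then transferred to the identity of a space with the AP. In cotype $2$ it follows from Pisier's factorization theorem \cite[Theorem~4.1]{Pi}. Since \cite{O} is a preprint and we need the estimate for pairs of spaces, we include a proof. It has the same plan as the one in \cite{O}: lift by cotype, then separate Fourier indices according to their rank over ${\mathbb F}_2$.

\begin{Prop}\label{walsh}
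Let $X^*$ and $Y^*$ have finite cotype. There are $C,\gamma>0$ such that
$$
w_k(u)\le C2^{-\gamma k}\|u\|\qquad(k\ge0)
$$
for every bounded bilinear form $u$ of finite rank on $X\times Y$. If $X$ or $Y$ has the AP, this holds for every bounded bilinear form.
\end{Prop}

\begin{proof}
As $w_k(u)=w_k(\operatorname{Re}u)$, we may take real scalars. We shall use the following remark. Let $b$ be a biaffine function on a product of two finite affine spaces over ${\mathbb F}_2$, whose bilinear part has rank at least $k$. Then
\begin{equation}\label{rank}
|\Ex(-1)^{b(\xi,\zeta)}u(x_\xi,y_\zeta)|\le w_k(u)\qquad(x_\xi\in B_X,\ y_\zeta\in B_Y).
\end{equation}
To see this, diagonalize the bilinear part, freeze all but $k$ coordinates on each side, and absorb the remaining signs into the vectors.

There are $c$ and $q<\infty$ such that, with $\delta=cn^{-1/q}$, any $n$ vectors of $X^*$ satisfy $\frac1n\sum\|\phi_i\|\le\frac\delta2\,\Ex\|\sum\eps_i\phi_i\|$. By duality, for $x_1,\dots,x_n\in B_X$ there is $f:\{\pm1\}^n\to\delta B_X$ with $\Ex\,\eps_if(\eps)=x_i/n$ for all $i$. Taking the odd part, we may assume that $f$ is odd. We choose $c,q$ so that the same holds in $Y$. Let $n=2^m$, with $m\ge1$ to be fixed later, and let $k\ge n^2$.

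Let $u$ be any bounded form. Fix $(x_\xi)\subset B_X$ and $(y_\zeta)\subset B_Y$ indexed by ${\mathbb F}_2^k$, and put
$$
a=\Ex(-1)^{\xi\cdot\zeta}u(x_\xi,y_\zeta),\qquad w=w_{k-2n}(u).
$$
For each $(\xi_1,\dots,\xi_n)$ choose $f$ as above for the vectors $x_{\xi_i}$, and for each $(\zeta_1,\dots,\zeta_n)$ choose $g$ for the vectors $y_{\zeta_j}$. Consider the random variable $U=u(f(\eps),g(\eps'))$ and the random sign matrix $\cA_{ij}=\eps_i\eps_j'(-1)^{\xi_i\cdot\zeta_j}$. For $H\subset\{1,\dots,n\}^2$, write $A^H=\prod_{(i,j)\in H}A_{ij}$ and $c_H=\Ex\,U\cA^H$. We claim that
\begin{equation}\label{kappa}
\Big|\sum_Hc_HA^H\Big|\le2\delta^2w\qquad\text{for every sign matrix }A.
\end{equation}
Changing $\eps$ to $-\eps$ changes the signs of $U$ and $\cA$. So the sum equals
$$
2^{n^2-1}\,\Ex\,U(1_{\cA=A}-1_{\cA=-A}).
$$
Take new independent uniform $\xi,\zeta$, and replace every $\xi_i$ by $\xi_i+\xi$ and every $\zeta_j$ by $\zeta_j+\zeta$. This preserves the law of $(U,\cA)$. Condition on the original variables and on the bits $\xi\cdot\zeta_j$ and $\xi_i\cdot\zeta$. Then $\xi$ and $\zeta$ are independent and uniform on affine subspaces of codimension at most $n$, and $\cA=(-1)^{\xi\cdot\zeta}A_0$ with $A_0$ fixed. The conditional expectation vanishes unless $A_0=\pm A$, and by \eqref{rank} its modulus is at most $\delta^2w$. Since $|\Ex\cA^H|\le2^{-k}$ for $H\neq\emptyset$, the event $\cA=\pm A$ has probability at most $2^{2-n^2}$. This proves \eqref{kappa}.

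Regard $H$ as a matrix over ${\mathbb F}_2$. If its rank is at least $2$, then $|c_H|\le\delta^2w_{2k}(u)$ by \eqref{rank}. Otherwise $H=S\times T$, and by oddness $c_H=0$ unless $|S|$ and $|T|$ are odd. From now on $S$ and $T$ range over sets of odd size. Thus
\begin{equation}\label{M}
\Big|\sum_{S,T}c_{S\times T}A^{S\times T}\Big|\le M:=2\delta^2w+2^{n^2}\delta^2w_{2k}(u).
\end{equation}
The polynomial $B(s,t)=\sum c_{S\times T}s^{|S|}t^{|T|}$ satisfies
\begin{equation}\label{B}
\partial_s\partial_tB(0,0)=a,\qquad|\partial_tB(s,0)|,\ |\partial_sB(0,t)|\le2\delta w\quad(|s|,|t|\le1).
\end{equation}
The equality follows from the choice of $f$ and $g$. For the first inequality, repeat the proof of \eqref{kappa} with $n\times1$ matrices and with $\eps_1'y_{\zeta_1}$ in place of $g(\eps')$. The bound becomes $2\delta w$, and the coefficient of $A^S$ becomes $\sum_jc_{S\times\{j\}}$. Now average over independent signs $A_i$ of mean $s$. The second inequality is symmetric.

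Let $h=8m$. In the convolution algebra $\ell_1({\mathbb F}_2^h)$ put $[\mu,\nu]=\sum_{v,v'}\mu(v)\nu(v')(-1)^{v\cdot v'}$. Let $\mu,\nu$ be real and of norm at most $1$. Choose independent random pairs $(\sigma_i,v_i)$ and $(\sigma_j',v_j')$ in $\{\pm1\}\times{\mathbb F}_2^h$ with $\Ex\,\sigma_i1_{v_i=v}=\mu(v)$ and $\Ex\,\sigma_j'1_{v_j'=v}=\nu(v)$. Averaging \eqref{M} over $A_{ij}=\sigma_i\sigma_j'(-1)^{v_i\cdot v_j'}$ gives
\begin{equation}\label{plant}
\Big|\sum_{S,T}c_{S\times T}\,[\mu^{|S|},\nu^{|T|}]\Big|\le M.
\end{equation}
In particular, $|B|\le M$ on $[-1,1]^2$. Write
$$
B\big(\tfrac12\sin\theta,\tfrac12\sin\theta'\big)=\sum_{|j|,|l|\le n}b_{jl}\,e^{i(j\theta+l\theta')},
$$
so that $|b_{jl}|\le M$. Let $\lambda$ be $\pi/4$ times the indicator of the standard basis of ${\mathbb F}_2^h$. Then $\|\lambda\|\le h$, and a computation in each coordinate gives $[e^{i\lambda},e^{i\lambda}]=(1+i)^h$. If $|j|,|l|\ge2h$, the elements $\mu=\frac12\sin(\theta+\lambda/j)$ and $\nu=\frac12\sin(\theta'+\lambda/l)$ have norm at most $\frac12e^{1/2}<1$. For these, the sum in \eqref{plant} is a function of $(\theta,\theta')$ whose Fourier coefficient at $(j,l)$ is $b_{jl}(1+i)^h$. Hence $|b_{jl}|\le n^{-4}M$ when $|j|,|l|\ge2h$.

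We have $a/4=-\sum jl\,b_{jl}$. By \eqref{B}, $|\sum_ll\,b_{jl}|\le\delta w$ for each $j$. So the terms with $|j|<2h$ have a sum of modulus at most $4h^2\delta w$, and so do the terms with $|l|<2h$. The terms counted twice contribute at most $16h^4M$, and the remaining ones at most $4M$. Therefore
$$
|a|\le32h^2\delta w+(64h^4+16)M.
$$
Since $h=8m$ and $\delta=c2^{-m/q}$, we can fix $m$ so large that
\begin{equation}\label{rec}
w_k(u)\le\tfrac14w_{k-2n}(u)+2^{n^2}w_{2k}(u)\qquad(k\ge n^2).
\end{equation}

Put $\gamma=1/(2n)$, $D=2^{n^2+2}$ and $N(u)=\sup_k2^{\gamma k}w_k(u)\in[0,\infty]$. Use \eqref{rec} when $2^{\gamma k}\ge D$, and $w_k(u)\le\|u\|$ otherwise. This gives
\begin{equation}\label{N}
N(u)\le\tfrac34N(u)+D\|u\|.
\end{equation}
If $u$ has finite rank, $N(u)$ is finite by \eqref{rankone}, so $N(u)\le4D\|u\|$.

For the last assertion, let $\cC$ be the convex hull of all the tensors $2^{\gamma k}\Ex(-1)^{\xi\cdot\zeta}x_\xi\otimes y_\zeta$, with $k\ge0$ and vectors in the unit balls. Then $N(u)=\sup_\cC u$. By \eqref{N} and the Hahn--Banach theorem, $\cC\subset\frac34\cC+2DB_{X\ptp Y}$. Iterating, each $v\in\cC$ can be written, for all $J$, as
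$$
v=\sum_{j<J}(3/4)^jv_j+(3/4)^Jv_J',\qquad\|v_j\|\le2D,\quad v_J'\in\cC.
$$
Finite rank forms are bounded on $\cC$, so they vanish on $v-\sum_{j\ge0}(3/4)^jv_j$. Under the AP they separate the points of $X\ptp Y$ \cite[Proposition~4.6]{RyB}. Hence $\|v\|\le8D$, and $N(u)\le8D\|u\|$ for all $u$.
\end{proof}

Call a sequence {\it DP-null\/} if it is the image, under an operator, of a weakly null sequence in a space with the DPP. The next lemma takes over the role played in \cite{BV,GG} by the hypothesis of complete continuity.

\begin{Lemma}\label{null}
Let $\Theta:X\times Y\to Z$ be Walsh-null. If one of the sequences $(x_n)\subset X$, $(y_n)\subset Y$ is bounded and the other is DP-null, then $(\Theta(x_n,y_n))$ is weakly null.
\end{Lemma}

\begin{proof}
Composing with a functional, we may assume that $\Theta(x,y)=\langle Ux,y\rangle$ for an operator $U:X\to Y^*$. By symmetry, assume that $x_n\in B_X$ and $y_n=Sf_n$, where $(f_n)$ is weakly null in a space with the DPP. We have
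$$
w_k(\Theta)=\sup\Ex_\zeta\big\|\Ex_\xi(-1)^{\xi\cdot\zeta}Ux_\xi\big\|\longrightarrow0,
$$
so no subsequence of $(Ux_n)$ is equivalent to the basis of $\ell_1$. By Rosenthal's theorem, every subsequence has a weak Cauchy subsequence. Along the latter, $\Theta(x_n,y_n)=\langle S^*Ux_n,f_n\rangle\to0$.
\end{proof}

\begin{Lemma}\label{ell1}
If $F$ contains $\ell_1$, there are a bounded sequence $(y_n)\subset F$ and a DP-null sequence $(\psi_n)\subset F^*$ with $\psi_n(y_n)=1$. No infinite dimensional bidual is a Schur space.
\end{Lemma}

\begin{proof}
Both facts are standard. Let $(y_n)$ be equivalent to the basis of $\ell_1$, and let $(r_n)$ be the Rademacher functions. Since $L_\infty[0,1]$ is injective, there is $R:F\to L_\infty[0,1]$ with $Ry_n=r_n$. Take $\psi_n=R^*r_n$, regarding $(r_n)$ as a weakly null sequence in $L_1[0,1]$.

If $E^{**}$ were an infinite dimensional Schur space, $E$ would contain $\ell_1$. Then $E^*$ would have $\ell_\infty$ as a quotient, and so would contain $\ell_1$. The first assertion, applied to $E^*$, gives a contradiction.
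\end{proof}

All our necessary conditions come from the following criterion. Its hypothesis is preserved by duality, so a space, its dual and its bidual can be treated together.

\begin{Th}\label{crit}
Let $E$ and $F$ be infinite dimensional. Suppose that $\Theta:E\times F\to Z$ and $\Theta':E^*\times F^*\to Z^*$ are Walsh-null, and that
$$
\langle\Theta'(\phi,\psi),\Theta(x,y)\rangle=\phi(x)\psi(y)\qquad\text{for all }x,y,\phi,\psi.
$$

{\rm (i)} If $Z$ has the DPP, then $E$ and $F$ are Schur spaces, or $E^*$ and $F^*$ are.

{\rm (ii)} If $Z^*$ has the DPP, then $E^*$ and $F^*$ are Schur spaces.

{\rm (iii)} $Z^{**}$ does not have the DPP.
\end{Th}

\begin{proof}
(i) Fix $y,\psi$ with $\psi(y)=1$. The operators $\Theta(\cdot,y)$ and $\Theta'(\cdot,\psi)$ preserve the pairing of $E$ with $E^*$, so $E$ has the DPP. So does $F$. If neither space contains $\ell_1$, both duals are Schur spaces.

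Suppose then that $F$, say, contains $\ell_1$, and take $(y_n)$ and $(\psi_n)$ from Lemma~\ref{ell1}. Let $(x_n)\subset E$ be weakly null, hence DP-null, and choose $\phi_n\in B_{E^*}$ with $\phi_n(x_n)=\|x_n\|$. By Lemma~\ref{null}, the sequences $(\Theta(x_n,y_n))$ and $(\Theta'(\phi_n,\psi_n))$ are weakly null. Their pairing is $\|x_n\|$, which must therefore tend to $0$. Thus $E$ is a Schur space. In particular it contains $\ell_1$, and by symmetry $F$ is a Schur space.

(ii) and (iii). For $z^*\in Z^*$, let $T:E\to F^*$ be the operator associated with the form $z^*\circ\Theta$. Define $\Theta'':E^{**}\times F^{**}\to Z^{**}$ by
$$
\langle\Theta''(x,y),z^*\rangle=\langle x,T^*y\rangle.
$$
This expression is weak$^*$ continuous in $x$, and also in $y$ when $x\in E$. Two applications of Goldstine's theorem give $w_k(\Theta'')=w_k(\Theta)$. Moreover, $\langle\Theta''(x,y),\Theta'(\phi,\psi)\rangle=x(\phi)y(\psi)$. Hence the triple $(E^*,F^*,Z^*)$ satisfies the hypothesis of the theorem, and then so does $(E^{**},F^{**},Z^{**})$. Apply (i) to these triples. By Lemma~\ref{ell1}, neither $E^{**}$ nor $E^{***}$ is a Schur space, and both assertions follow.
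\end{proof}

\begin{Th}\label{inj}
Let $E$ and $F$ be infinite dimensional spaces of finite cotype. Then assertions {\rm (i)--(iii)} of Theorem~\ref{crit} hold for $Z=E\pti F$.
\end{Th}

\begin{proof}
Put $\Theta(x,y)=x\otimes y$ and $\Theta'(\phi,\psi)=\phi\otimes\psi$. The first map is Walsh-null by \eqref{rankone}. Each $u\in E\otimes F$ is a finite rank form on $E^*\times F^*$, whose norm is the injective norm of $u$. Since $E^{**}$ and $F^{**}$ have finite cotype, Proposition~\ref{walsh} gives
\[
w_k(\Theta')=\sup\{w_k(u):u\in E\otimes F,\ \|u\|\le1\}\le C2^{-\gamma k}.\qedhere
\]
\end{proof}

\begin{Cor}\label{schur}
Let $E$ and $F$ be infinite dimensional spaces of finite cotype. Assume that one of them contains $\ell_1$, or is weakly sequentially complete, or is a dual space. Then $E\pti F$ has the DPP if and only if it is a Schur space, and this happens if and only if $E$ and $F$ are Schur spaces.
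\end{Cor}

\begin{proof}
Each of the three assumptions prevents the dual of that factor from being a Schur space. For the first and third, use Lemma~\ref{ell1}. For the second, note that a weakly sequentially complete space without copies of $\ell_1$ is reflexive. Now apply Theorem~\ref{inj} and Lust's theorem \cite{L}.
\end{proof}

\begin{Rem}
Infinite dimensional ${\mathscr L}_1$-spaces have cotype $2$ and contain $\ell_1$, so we recover the characterization in \cite{GG}. For a case outside the criteria of that paper, take a space $P\supset\ell_1$ such that $P$ and $P^*$ have cotype $2$ \cite[Chapter~10]{Pi}. By Corollary~\ref{schur}, $P\pti P^*$ fails the DPP. Here neither factor contains a complemented copy of $\ell_1$, and the canonical maps $P^{**}\to P^{**}$ and $P^*\to P^{***}$ are not completely continuous.

Finite cotype of just one factor is not enough in Theorem~\ref{inj}, since $L_1[0,1]\pti C[0,1]$ and all its duals have the DPP \cite{Bo}.
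\end{Rem}

The projective version contains the results of \cite{GG} on ${\mathscr L}_\infty$-spaces and on the bidual of $C(K_1)\ptp C(K_2)$.

\begin{Th}\label{proj}
Let $E$ and $F$ be infinite dimensional spaces whose duals have finite cotype, and assume that $E$ or $F$ has the AP. Then assertions {\rm (i)--(iii)} of Theorem~\ref{crit} hold for $Z=E\ptp F$, and so does the converse of {\rm (ii)}.
\end{Th}

\begin{proof}
The canonical map $E\times F\to Z$ is Walsh-null by Proposition~\ref{walsh}. The canonical map $E^*\times F^*\to E^*\pti F^*\subset Z^*$ is Walsh-null by \eqref{rankone}. Finally, if $E^*$ and $F^*$ are Schur spaces, so is $Z^*={\mathcal L}(E,F^*)$ \cite{Ry}.
\end{proof}

For spaces of operators the second alternative disappears.

\begin{Cor}\label{oper}
Let $E^*$ and $F$ be infinite dimensional and of finite cotype. Let $Z$ be a closed subspace of ${\mathcal L}(E,F)$ containing the finite rank operators. Assume that these are dense in $Z$, or that $E$ has the AP. Then $Z$ has the DPP if and only if $E^*$ and $F$ are Schur spaces, and $Z^*$ never has the DPP.
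\end{Cor}

\begin{proof}
Apply Theorem~\ref{crit} to the pair $(E^*,F)$, with $\Theta(\phi,y)=\phi\otimes y$ and $\langle\Theta'(x,\psi),T\rangle=\langle x,T^*\psi\rangle$ for $x\in E^{**}$. By Goldstine's theorem, $w_k(\Theta')$ can be computed with $x\in E$. So $\Theta'$ is Walsh-null by Proposition~\ref{walsh}, applied to $E\times F^*$. As $E^{**}$ is not a Schur space, we obtain the necessity and the assertion on $Z^*$. The sufficiency is Ryan's theorem \cite{Ry}.
\end{proof}

We now turn to the case left aside by Corollary~\ref{schur}, in which both duals are Schur spaces. The spaces $G_p$ combine a variation norm of James type with a recursion governed by a small parameter, as in the construction of Bourgain and Delbaen \cite{BD}. Their cotype is obtained by a change of time that turns bounded variation into a H\"older condition. For this idea we are indebted to Pisier's proof that the dual of the James space has cotype $2$ \cite{PiJ}.

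Fix $2\le p<\infty$, let $p'$ be the conjugate exponent, and put $\alpha=1/p$. H\"older constants always refer to the exponent $\alpha$. The small parameter comes from the next lemma.

\begin{Lemma}\label{bump}
There is $K\ge4$, depending only on $p$, with the following property. Let $T\subset{\mathbb R}$, and let $[a_j,b_j]$ be finitely many nonoverlapping intervals with endpoints in $T$ and lengths $d_j>0$. Let $f_j$ be functions from $T$ to a normed space, with H\"older constant at most $1$, such that $f_j(s)=0$ for $s\le a_j$ and $f_j(s)=f_j(b_j)$ for $s\ge b_j$. Put
$$
\theta_j(s)=\min\{1,(s-b_j)_+/d_j\}.
$$
Then $\sum_j\big(f_j-\theta_jf_j(b_j)\big)$ has H\"older constant at most $K$.
\end{Lemma}

\begin{proof}
Let $g_j=f_j-\theta_jf_j(b_j)$, take $s<s'$ in $T$, and put $h=s'-s$. Since $\|f_j(b_j)\|\le d_j^\alpha$, the increment of $\theta_jf_j(b_j)$ between $s$ and $s'$ has norm at most
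$$
\kappa_j=\min\{d_j^\alpha,hd_j^{\alpha-1}\}\le h^\alpha.
$$
There are at most two indices for which $s$ or $s'$ lies in $(a_j,b_j)$, and each contributes at most $2h^\alpha$.

Consider any other $j$ with $g_j(s)\ne g_j(s')$. Then $s$ or $s'$ lies in $[b_j,b_j+d_j)$. Moreover, $\|g_j(s')-g_j(s)\|\le\kappa_j$. This is clear if $s\ge b_j$. If $s\le a_j$, then $d_j\le h$, $g_j(s)=0$ and $\|g_j(s')\|\le d_j^\alpha=\kappa_j$. For each integer $l$, at most $8$ of these indices satisfy $2^{l-1}h<d_j\le2^lh$, because their intervals lie in $[s-2^{l+1}h,s]$ or in $[s'-2^{l+1}h,s']$. So we may take
\[
K=4+8\sum_{l\in{\mathbb Z}}\min\{2^{l\alpha},2^{(l-1)(\alpha-1)}\}.\qedhere
\]
\end{proof}

Put $\eta=1/(2K)$, and let $H_m$ be the real Euclidean space of dimension $4^m$. We shall define finite sets $\Delta_m$, $m\ge1$, and work in the algebraic direct sum
$$
V=\bigoplus_{m\ge1}L_m,\qquad L_m={\mathbb R}^{\Delta_m}\oplus H_m.
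$$
The unit vectors of ${\mathbb R}^{\Delta_m}$ are denoted by $e_t$. For an interval $I$ of positive integers, $P_I$ is the projection onto $\bigoplus_{m\in I}L_m$. We write $P_m=P_{[1,m]}$ and $P_0=0$.

The sets $\Delta_m$ are defined together with finite sets $\cB_m\subset P_mV$, starting from $\cB_0=\{0\}$. Suppose that the first $m-1$ stages are done. Let $\Delta_m$ consist of all sequences $t=(\beta_1,\dots,\beta_m)$ such that
\begin{equation}\label{adm}
\beta_j\in\cB_{j-1},\qquad P_{i-1}\beta_j=0\ \text{ whenever }i<j\text{ and }\beta_i\ne0.
\end{equation}
The initial segment $t|j$ of length $j$ belongs to $\Delta_j$, and we set
$$
\pi_t=\sum_{j=1}^m(e_{t|j}+\eta\beta_j).
$$
An {\it atom of stage $m$ on\/} a nonempty interval $I\subset[1,m]$ is a vector of one of two kinds:
\begin{itemize}
\item $P_I\pi_t$, with $t\in\Delta_1\cup\dots\cup\Delta_m$;
\item when $I=\{l\}$, a vector of $B_{H_l}$ with coordinates in $2^{-m}{\mathbb Z}$.
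\end{itemize}
Let $\cB_m$ consist of the sums $\sum c_iv_i$, where the $v_i$ are atoms of stage $m$ on pairwise disjoint intervals, $c_i\in2^{-m}{\mathbb Z}$ and $\sum|c_i|^{p'}\le1$. This completes the recursion. The sets $\cB_m$ are finite, symmetric, increasing, and stable under every $P_I$. Put $\cB=\bigcup_m\cB_m$.

If $\beta_j\neq0$ is an entry of $t$, let $j'$ be the index of the preceding nonzero entry, with $j'=1$ if there is none. By \eqref{adm}, $\beta_j$ is supported on $[j',j-1]$, and these intervals are disjoint. Let $|x|_l$ be the norm of $P_{\{l\}}x$ in $\ell_1(\Delta_l)\oplus_1H_l$. As $1+2\eta\le2$, induction gives
\begin{equation}\label{level}
|\beta|_l\le2\qquad(\beta\in\cB,\ l\ge1).
\end{equation}
Also, $e_t=P_{\{m\}}\pi_t\in\cB$ for $t\in\Delta_m$. Hence the gauge $\|\cdot\|$ of the convex hull of $\cB$ is a norm on $V$. We define $G_p$ to be the completion of $V$.

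The projections $P_I$ are contractions, and $\frac12|x|_l\le\|x\|\le|x|_l$ on $L_l$. So the coordinate vectors, listed level by level, form a basis of $G_p$. For $z\in G_p^*$ we write $P_Iz=z\circ P_I$. The norm of $z$ is the supremum of $(\sum|z(v_i)|^p)^{1/p}$ over finite families of atoms on disjoint intervals. Consequently
\begin{equation}\label{lower}
\sum_k\|P_{I_k}z\|^p\le\|z\|^p\qquad\text{for disjoint intervals }I_k.
\end{equation}
It follows that $(P_mz)$ is a Cauchy sequence. Thus $P_mz\to z$, and the basis is shrinking.

\begin{Lemma}\label{dualschur}
$G_p^*$ is a Schur space.
\end{Lemma}

\begin{proof}
Otherwise, a gliding hump gives a normalized weakly null sequence $z_k=P_{I_k}z_k$, with finite intervals $I_1<I_2<\cdots$. Choose $m_k\ge\max I_k$ and $y_k=P_{I_k}y_k\in\cB_{m_k}$ with $z_k(y_k)\ge1/2$. After passing to a subsequence, $\min I_{k+1}>m_k$.

Given signs $s_k$, let $\beta_{m_k+1}=s_ky_k$, and let all other $\beta_j$ be $0$. Then $t_m=(\beta_1,\dots,\beta_m)\in\Delta_m$ for all $m$, and
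$$
z_k(\pi_{t_m})=\sum_{j\in I_k}z_k(e_{t_j})+\eta s_kz_k(y_k)\qquad(m>m_k).
$$
The first sum depends only on $s_1,\dots,s_{k-1}$. We can therefore choose the signs one after another so that the right side has modulus at least $\eta/2$ for every $k$. A weak$^*$ cluster point $x\in B_{G_p^{**}}$ of $(\pi_{t_m})$ then satisfies $|x(z_k)|\ge\eta/2$ for all $k$, a contradiction.
\end{proof}

To produce functionals of controlled norm, we change coordinates in a way that depends on a {\it clock}, by which we mean a sequence $0=\tau_0<\tau_1<\dots<1$. For $I=[l+1,m]$, write $\tau(I)=\tau_m-\tau_l$. Let $t=(\beta_1,\dots,\beta_m)\in\Delta_m$. To each $j$ with $\beta_j\ne0$ attach the interval $[a_j,b_j]=[\tau_{j'-1},\tau_{j-1}]$ and the function $\theta_j$ of Lemma~\ref{bump}. Put $\sigma_\emptyset=0$ and
$$
\sigma_t=\sum_{j=1}^me_{t|j}+\eta\sum_{\beta_j\ne0}\theta_j(\tau_m)\beta_j.
$$
Since $\sigma_t-e_t\in P_{m-1}V$, the vectors $\sigma_t$ $(t\neq\emptyset)$ are a linear basis of a subspace $\Sigma$ such that $V=\Sigma\oplus\bigoplus_mH_m$. As $\theta_j(\tau_l)=0$ for $l<j$, we have
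\begin{equation}\label{diff}
P_l\pi_t-\sigma_{t|l}=\eta\sum_{\beta_j\ne0}\big(P_l\beta_j-\theta_j(\tau_l)\beta_j\big)\qquad(0\le l\le m).
\end{equation}

Let $R$ be a linear map from $V$ to a normed space. We denote by $N(R)$ the least constant in $[0,\infty]$ such that $\|Rv\|\le N(R)\tau(I)^\alpha$ for every atom $v$ on every interval $I$. We denote by $N'(R)$ the least constant such that
$$
\|R(\sigma_t-\sigma_{t|l})\|\le N'(R)(\tau_m-\tau_l)^\alpha,\qquad\|R|_{H_m}\|\le N'(R)\tau(\{m\})^\alpha
$$
for all $0\le l<m$ and $t\in\Delta_m$. Here $H_m$ carries its Euclidean norm.

\begin{Lemma}\label{equiv}
$\|R\|\le N(R)\le2N'(R)\le3N(R)$.
\end{Lemma}

\begin{proof}
Let $N_m$ be defined like $N(R)$, using only atoms of stage $m$, and let $N_0=0$. H\"older's inequality gives
$$
\|RP_I\beta\|\le N_m\,\tau(I)^\alpha\qquad(\beta\in\cB_m).
$$
Hence $\|R\|\le N(R)$. For $t\in\Delta_m$, apply Lemma~\ref{bump} to the functions $f_j(\tau_l)=RP_l\beta_j$, whose H\"older constants are at most $N_{m-1}$. By \eqref{diff}, the function
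$$
\tau_l\longmapsto RP_l\pi_t-R\sigma_{t|l}\qquad(0\le l\le m)
$$
has H\"older constant at most $\eta KN_{m-1}=\frac12N_{m-1}$. On the spaces $H_l$, the two definitions impose the same condition. It follows that $N'(R)\le\frac32N(R)$ and $N_m\le N'(R)+\frac12N_{m-1}$. By induction, $N_m\le2N'(R)$ for all $m$.
\end{proof}

In particular, let $c_m\in H_m$, and let $z$ be the functional that vanishes on $\Sigma$ and equals $\langle c_m,\cdot\rangle$ on each $H_m$. Then
\begin{equation}\label{hilb}
\|z\|\le2\sup_m\|c_m\|_2\,\tau(\{m\})^{-\alpha}.
\end{equation}
We also need the dual form of Khintchine's inequality. If $v_1,\dots,v_n$ lie in a Euclidean space, there is a function $f$ from $\{\pm1\}^n$ to that space with
\begin{equation}\label{khin}
\Ex\,\eps_if(\eps)=v_i,\qquad\max_\eps\|f(\eps)\|_2\le2\Big(\sum_i\|v_i\|_2^2\Big)^{1/2}.
\end{equation}

The next proof lifts a H\"older path through a quotient map, in the spirit of Ciesielski's theorem \cite{C}. The lifting uses only the past of the path, so it can be carried out consistently along all the branches of a tree.

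\begin{Lemma}\label{lift}
There is $C_p$, independent of the clock and of $n$, with the following property. If $R=(z_1,\dots,z_n):V\to\ell_2^n$ satisfies $N(R)<\infty$, there are $z(\eps)\in G_p^*$, $\eps\in\{\pm1\}^n$, which vanish on every $H_m$ and satisfy
$$
\|z(\eps)\|\le C_pN(R),\qquad\Ex\,\eps_iz(\eps)=z_i\ \text{ on }\Sigma.
$$
\end{Lemma}

\begin{proof}
Let $W=\ell_\infty(\{\pm1\}^n)$, and define $Q:W\to\ell_2^n$ by $Qf=(\Ex\,\eps_if)_i$. By the scalar case of \eqref{khin} and the Bartle--Graves theorem, $Q$ has a continuous right inverse $\rho$ with $\|\rho(v)\|\le3\|v\|_2$.

For $t\in\Delta_m$, let $U_t:(-\infty,\tau_m]\to\ell_2^n$ vanish on $(-\infty,0]$, take the value $R\sigma_{t|l}$ at $\tau_l$, and be affine between these points. Its H\"older constant is at most $L=3N'(R)$, and $\|U_t\|_\infty\le L$. Consider the commuting averaging operators
$$
A_kU(s)=2^k\int_{s-2^{-k}}^sU(r)\,dr\quad(k\ge0),\qquad A_{-1}=0,
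$$
and put
$$
\widetilde U_t=\sum_{k\ge0}(A_k+A_{k-1})\big[\rho\circ(A_kU_t-A_{k-1}U_t)\big].
$$
We have $\|A_kU_t-A_{k-1}U_t\|_\infty\le3L2^{-k\alpha}$. So the $k$th term is bounded by $18L2^{-k\alpha}$ and has Lipschitz constant at most $27L2^{k(1-\alpha)}$. The series converges uniformly, and
$$
\|\widetilde U_t(s)-\widetilde U_t(s')\|\le36L\sum_{k\ge0}2^{-k\alpha}\min\{1,2^k|s-s'|\}\le K'L|s-s'|^\alpha,
$$
where $K'$ depends only on $p$. Also $\widetilde U_t(0)=0$ and
$$
Q\widetilde U_t=\sum_{k\ge0}(A_k^2-A_{k-1}^2)U_t=U_t.
$$

The value $\widetilde U_t(s)$ depends only on the restriction of $U_t$ to $(-\infty,s]$. Hence $\widetilde U_{t|l}$ is a restriction of $\widetilde U_t$. Define a linear map $\widetilde R:V\to W$ by $\widetilde R\sigma_t=\widetilde U_t(\tau_m)$ for $t\in\Delta_m$, and by $\widetilde R=0$ on each $H_m$. Then $Q\widetilde R=R$ on $\Sigma$, and $N'(\widetilde R)\le K'L$. By Lemma~\ref{equiv}, $\|\widetilde R\|\le9K'N(R)$. Take $z(\eps)(x)=(\widetilde Rx)(\eps)$.
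\end{proof}

\begin{Th}\label{example}
For $2\le p<\infty$, the space $G_p$ has a shrinking basis and cotype $2$, and its dual is a Schur space. Moreover:

{\rm (i)} $(G_2\pti G_2)^*$ is a Schur space. Hence $G_2\pti G_2$ and its dual have the DPP, although $G_2$ is not a Schur space.

{\rm (ii)} If $p>2$, then $G_p\pti G_p$ does not have the DPP.
\end{Th}

\begin{proof}
Of the first sentence, only the cotype remains to be proved. Let $x_1,\dots,x_n\in V$ be nonzero. Choose nonzero $z_i\in G_p^*$ with $\sum\|z_i\|^2=1$ and $\sum z_i(x_i)=(\sum\|x_i\|^2)^{1/2}$. We use the clock
$$
\tau_m=\tfrac12(1-2^{-m})+\tfrac12\sum_i\|z_i\|^{2-p}\|P_mz_i\|^p.
$$
By Jensen's inequality for the weights $\|z_i\|^2$, and by \eqref{lower},
$$
\Big(\sum_i\|P_Iz_i\|^2\Big)^{1/2}\le\Big(\sum_i\|z_i\|^{2-p}\|P_Iz_i\|^p\Big)^{1/p}\le2\tau(I)^\alpha.
$$
So $R=(z_1,\dots,z_n)$ has $N(R)\le2$. Let $z(\eps)$ be given by Lemma~\ref{lift}. The Euclidean norm of $z_i|_{H_m}$ is at most $\|P_{\{m\}}z_i\|$. Thus \eqref{khin} gives $c_m(\eps)\in H_m$ with $\Ex\,\eps_ic_m(\eps)=z_i|_{H_m}$ and $\|c_m(\eps)\|_2\le4\tau(\{m\})^\alpha$. By \eqref{hilb}, these vectors define functionals $z'(\eps)$ of norm at most $8$ that vanish on $\Sigma$. Now $z_i=\Ex\,\eps_i(z(\eps)+z'(\eps))$ on all of $V$, and
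$$
\Big(\sum_i\|x_i\|^2\Big)^{1/2}=\Ex\Big\langle z(\eps)+z'(\eps),\sum_i\eps_ix_i\Big\rangle\le(2C_p+8)\,\Ex\Big\|\sum_i\eps_ix_i\Big\|.
$$

Since $G_p^*$ is a separable dual with the AP, we have \cite[Theorem~5.33]{RyB}
\begin{equation}\label{dual}
(G_p\pti G_p)^*=G_p^*\ptp G_p^*.
\end{equation}

(i) Suppose that $(u_k)$ is normalized and weakly null in $G_2^*\ptp G_2^*$. For fixed $m$, the ranges of $P_m\otimes\mathrm{id}$ and $\mathrm{id}\otimes P_m$ are isomorphic to finite powers of $G_2^*$. By Lemma~\ref{dualschur}, both projections send $(u_k)$ to a norm null sequence. On the other hand, $P_m\otimes P_m$ tends pointwise to the identity. So, after passing to a subsequence, there are disjoint finite intervals $I_k$ with $\|(P_{I_k}\otimes P_{I_k})u_k\|\ge1/2$. By \eqref{lower} and the Cauchy--Schwarz inequality, applied to elementary tensors, the map
$$
u\longmapsto\big((P_{I_k}\otimes P_{I_k})u\big)_{k\ge1}
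$$
is a contraction into an $\ell_1$-sum of finite dimensional spaces. Such a sum is a Schur space, and we have a contradiction. Finally, $G_2$ is infinite dimensional and contains no copy of $\ell_1$, so it is not a Schur space.

(ii) Let $(h_{m,i})_i$ be the standard basis of $H_m$, with coordinate functionals $h_{m,i}^*\in G_p^*$. Put
$$
v_m=\sum_ih_{m,i}\otimes h_{m,i},\qquad u_m=4^{-m}\sum_ih_{m,i}^*\otimes h_{m,i}^*,
$$
so that $\langle u_m,v_m\rangle=1$. We have $|\langle z\otimes z',v_m\rangle|\le\|P_{\{m\}}z\|\,\|P_{\{m\}}z'\|$. Hence $(v_m)$ is bounded and tends pointwise to $0$ on $B_{G_p^*}\times B_{G_p^*}$. By dominated convergence, it is weakly null in $G_p\pti G_p$. We shall prove that
\begin{equation}\label{sum}
\Big\|\sum_{m\in M}u_m\Big\|\le C|M|^{2/p}
\end{equation}
for every nonempty finite set $M$, with $C$ depending only on $p$. As $2/p<1$, this shows that $(u_m)$ is weakly null, and (ii) follows. The splitting used below, into one main term and small mixed terms, is modelled on an estimate in \cite{M}.

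Take the clock with $\tau(\{m\})=2^{-m-1}+1_M(m)/(2|M|)$, and put $D=(2|M|)^\alpha$. For $m\in M$, write $h_{m,i}^*=f_{m,i}+g_{m,i}$, where $f_{m,i}$ vanishes on $\Sigma$ and $g_{m,i}$ vanishes on every $H_l$. By \eqref{hilb},
\begin{equation}\label{f}
\Big\|\sum_{m\in M}\sum_ic_{m,i}f_{m,i}\Big\|\le2D\max_{m\in M}\Big(\sum_ic_{m,i}^2\Big)^{1/2}.
\end{equation}
By \eqref{level}, the map $R_m=(h_{m,i}^*)_i$ has norm at most $2$. It vanishes on the atoms on $I$ unless $m\in I$, so $N(R_m)\le2D$. Lemma~\ref{lift} gives functionals $g_m(\eps)$ of norm at most $2C_pD$ with $g_{m,i}=\Ex\,\eps_ig_m(\eps)$. Therefore
\begin{align*}
u_m={}&4^{-m}\sum_if_{m,i}\otimes f_{m,i}\\
&+4^{-m}\,\Ex\Big[g_m(\eps)\otimes\sum_i\eps_ih_{m,i}^*+\Big(\sum_i\eps_if_{m,i}\Big)\otimes g_m(\eps)\Big].
\end{align*}
Each of the two sums inside the brackets has norm at most $2D2^m$. So the second line has projective norm at most $8C_pD^22^{-m}$, which is summable in $m$. The sum over $m\in M$ of the first terms is $\Ex\,f(\eps)\otimes f(\eps)$, where
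$$
f(\eps)=\sum_{m\in M}\sum_i2^{-m}\eps_{m,i}f_{m,i}.
$$
By \eqref{f}, $\|f(\eps)\|\le2D$. The left side of \eqref{sum} is thus at most $(4+8C_p)D^2$, as required.
\end{proof}

In particular, the injective product of two spaces with Schur duals need not have the DPP, in contrast with Ryan's theorem for the projective product. The same examples show that both outcomes occur in Theorem~\ref{proj} when the factors are Schur spaces.

\begin{Cor}
The space $X_p=G_p^*$ is a Schur space with a basis, and its dual has cotype $2$. The product $X_p\ptp X_p$ is a Schur space for $p=2$, and fails the DPP for $p>2$.
\end{Cor}

\begin{proof}
Combine Theorem~\ref{example} with \eqref{dual}, and recall that the DPP descends from a dual space to its predual.
\end{proof}

\begin{Qu}
No approximation property is needed in Theorem~\ref{inj}. We do not know whether it can be removed from Theorem~\ref{proj}. Proposition~\ref{walsh} cannot help here, because for Pisier's space $P\supset\ell_1$ the duality form on $P\times P^*$ is not Walsh-null. Theorem~\ref{example} also leaves the following problem. If $E$ and $F$ have finite cotype and Schur duals, which further property of the factors decides whether $E\pti F$ has the DPP?
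\end{Qu}

\end{document}
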